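# Pair coherence beyond mean-field theory in synthetic twisted bilayer optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spatially modulated Raman coupling between internal states of cold fermions imitates a twisted bilayer and produces quasi-flat bands. Mean-field numerics indicated that these bands favor superconductivity, but that SU(4)-symmetric interactions must exceed about six times the hopping, and that a normal valley separates intralayer from interlayer pairing. Here we treat the full interacting model, without a decoupling and without projecting onto the flat band. For weak attraction $U$ and strong but finite modulation, we prove that the pair correlation function at quarter filling is at least $1/6$, up to a controlled error, over a distance that diverges as the band flattens and $T/U$ and $U/t$ decrease. The bound is uniform in the system size, and the coherence is absent without the twist. In smaller samples the flat-band pairs condense completely for every ratio of the interactions, so there is no valley. We also bound the mean-field threshold analytically. It lies below $0.29t$ at parameters for which $6.2t$ was reported.

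## I. Introduction

The attractive Hubbard model is the simplest lattice model of superconductivity, and ultracold atoms realize it with tunable interactions and band structure. Flat bands are of special interest, because mean-field theory predicts a critical temperature that is linear in the attraction rather than exponentially small [1,2].

One route to such bands uses two Raman-coupled internal states as the layers of a bilayer. A periodic modulation of the coupling then acts as a twist, and for "magic" periods it confines the atoms to an effective Lieb lattice [3]. Salamon *et al.* [4] studied pairing in this system by solving Bogoliubov–de Gennes equations numerically. They found that the modulation lowers the attraction needed for pairing, although the SU(4)-symmetric threshold remained near $6t$. Below it they found no superconductivity when the intralayer and interlayer attractions are close to equal.

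Existing exact results do not decide these questions. Superconducting ground states are known on imbalanced bipartite lattices [5–7] and, recently, on the half-filled square lattice at strong coupling [8]. These theorems rely on the exact pseudospin SU(2) symmetry, and in two dimensions they concern zero temperature. Paired ground states are also known after projection onto an isolated, exactly flat band [9,10]. The synthetic bilayer has no such symmetry at the filling of interest, and its central bands are neither isolated nor exactly flat. For the ideal Lieb lattice at positive temperature, the controlled results known to us are numerical [11].

In this paper we prove lower bounds on pair coherence in the equilibrium states of the bilayer itself. They hold at positive temperature and finite Raman coupling, with the Dirac cones retained. The main bound is uniform in the volume, but it covers a long finite range of distances. We do not prove order at infinite distance for fixed parameters.

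Section II defines the model. Section III develops three estimates that replace the mean-field decoupling. Section IV applies them, first to symmetric and then to general interactions, and compares the outcome with mean-field theory. Section V concludes.

## II. The system

Fermions $a_{m\sigma}(\mathbf r)$ with layer index $m=\pm$ and spin $\sigma$ occupy an $L\times L$ square lattice, with $L\ge8$ a multiple of four. We set $M=L^2/4$ and $k_B=1$. Boundary conditions are antiperiodic, which removes the Dirac point from the momentum grid. The Hamiltonian of Ref. [4] is $H=H_{\rm kin}+H_{\rm int}$, with

$$
H_{\rm kin}=-t\sum_{\langle\mathbf r\mathbf r'\rangle,m,\sigma}a^\dagger_{m\sigma}(\mathbf r)a_{m\sigma}(\mathbf r')+\sum_{\mathbf r,\sigma}\Omega(\mathbf r)\,a^\dagger_{+\sigma}(\mathbf r)a_{-\sigma}(\mathbf r)+{\rm h.c.},
$$

$$
H_{\rm int}=-\sum_{\mathbf r}\Big[U_1\sum_m n_{m\uparrow}n_{m\downarrow}+U_2\sum_m n_{m\uparrow}n_{-m\downarrow}+U_3\sum_\sigma n_{+\sigma}n_{-\sigma}\Big].
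$$

All $U_i\ge0$, and each pair of internal states is counted once. The modulation is

$$
\Omega(\mathbf r)=\Omega_0(1-\alpha)-V(\mathbf r),\qquad V(\mathbf r)=W\cos\frac{\pi x}{2}\cos\frac{\pi y}{2},\qquad W=\alpha\Omega_0,
$$

with $0<\alpha<2/3$.

The Raman term is diagonal in the dressed operators $b=(a_+-a_-)/\sqrt2$ and $d=(a_++a_-)/\sqrt2$. Relative to $\mu_0=-\Omega_0(1-\alpha)$, a $b$ atom has on-site energy $V(\mathbf r)$. A $d$ atom has on-site energy at least $D=(2-3\alpha)\Omega_0$. The interaction becomes

$$
H_{\rm int}=-\sum_{\mathbf r}\Big[U(n^b_\uparrow+n^d_\uparrow)(n^b_\downarrow+n^d_\downarrow)+J\tau_\uparrow\tau_\downarrow+U_3\sum_\sigma n^b_\sigma n^d_\sigma\Big],\tag{1}
$$

where $\tau_\sigma=b^\dagger_\sigma d_\sigma+d^\dagger_\sigma b_\sigma$ and

$$
U=\frac{U_1+U_2}{2}>0,\qquad J=\frac{U_1-U_2}{2}.
$$

For $U_1=U_2$ the number $N_d$ of $d$ atoms is conserved.

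There are $M$ *nodes* (both coordinates odd), $2M$ *bridges* (one coordinate odd) and $M$ *centers* (both even). These are the sites called AB, AA, and B or C in Ref. [4]. On the centers $V=\pm W$, with each sign on half of them. Elsewhere $V=0$.

The nodes and bridges form a Lieb lattice. Write $c_x=\cos k_x$ and $c_y=\cos k_y$, with momenta taken modulo $\pi$. The Lieb bands have energies $0$ and $\pm2t(c_x^2+c_y^2)^{1/2}$. We denote their real spectral projectors by $P_0$ and $P_\pm$. The flat band has amplitudes proportional to $(c_x,-c_y)$ on the bridges of type (odd, even) and (even, odd), and it vanishes on the nodes. Hence $(P_0)_{\mathbf{rr}}=1/2$ on bridges, while $(P_\pm)_{\mathbf{rr}}$ equals $1/4$ on bridges and $1/2$ on nodes.

We use two families of real unit vectors in the flat band, labeled by bridges $\mathbf r$ and centers $\mathbf p$:

$$
e_{\mathbf r}=\sqrt2\,P_0|\mathbf r\rangle,\qquad
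u_{\mathbf p}=\tfrac12\big(|\mathbf p+\hat x\rangle+|\mathbf p-\hat x\rangle-|\mathbf p+\hat y\rangle-|\mathbf p-\hat y\rangle\big).
$$

The plaquette orbitals $u_{\mathbf p}$ and $u_{\mathbf p'}$ are orthogonal when the $\ell^1$ distance $R=|\mathbf p-\mathbf p'|_1$ on the torus is at least four.

For a real unit vector $z$, let $\Delta(z)=b_\downarrow(z)b_\uparrow(z)$. Let $Q(z)=[n_\uparrow(z)-n_\downarrow(z)]^2$ be the projector onto single occupancy of $z$. Our measures of superconductivity are

$$
\Gamma_{\mathbf{pp}'}=\langle\Delta^\dagger(u_{\mathbf p})\Delta(u_{\mathbf p'})\rangle,\qquad \eta=\sum_{i=1}^M\Delta(z_i),
$$

where $\{z_i\}$ is any real orthonormal basis of the flat band.

We consider two equilibrium states.

- The **grand-canonical** Gibbs state at $T>0$ has $\langle N\rangle=(3+2\varphi)M$, with $0\le\varphi\le1$. When $U_1=U_2$, we take it in the conserved sector $N_d=0$, so that the atoms are prepared in the lower dressed state.
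- The **canonical** Gibbs state at $T\ge0$ has $N=3M+2n$, with $0\le n\le M$ and $\varphi=n/M$.

In both cases $\varphi$ is the nominal filling of the quasi-flat bands. Quarter filling of the bilayer is $\varphi=1/2$.

The small parameter is

$$
\delta=\frac TU+\frac{t^2}{W_*U}+\sqrt{\frac Ut},\qquad W_*=\min(W,D).\tag{2}
$$

In Sec. III and in Theorems 1 and 2 we assume $U_3\le t$ and $\delta\le\delta_0$, where $\delta_0$ is a small absolute constant. This implies $W_*\ge t/\delta^3$. The letter $C$ denotes absolute constants, which are in particular independent of $L$.

## III. Beyond the mean-field decoupling

The argument has three steps. A free-energy bound shows that flat-band orbitals are rarely singly occupied. Overlaps between orbitals then correlate distant plaquettes. Finally, a Lee–Yang inequality shows that this correlation includes pair coherence and cannot be mere phase separation.

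Deducing finite-range order from an energy bound follows the strategy of Ref. [12]. The second step is a quantitative form of the connectivity argument for flat-band ferromagnets [13].

### A. Single occupancy is rare

Let $N_x$ count particles in the upper Lieb band and holes in the lower one. Let $N_c$ count $b$ particles on centers with $V>0$ and $b$ holes on centers with $V<0$.

**Lemma 1.** *In both equilibrium states, and for every bridge $\mathbf r$,*

$$
\langle Q(e_{\mathbf r})\rangle\le C\delta,\qquad \langle N_x+N_c+N_d\rangle\le CM\delta.
$$

*Proof.* Put $K=H-(\mu_0-U/2)N$ and $S_{\mathbf r}=n^b_\uparrow-n^b_\downarrow$. By Eq. (1), the on-site interaction in $K$ is $\frac U2S_{\mathbf r}^2+X_{\mathbf r}$. Here $\|X_{\mathbf r}\|\le Ct$, and the compression of $X_{\mathbf r}$ to states without $d$ atoms on that site vanishes.

*Upper dressed state.* The Cauchy–Schwarz inequality gives

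$$
X_{\mathbf r}\ge-(D/4+Ct)\,n^d_{\mathbf r}-Ct^2/D.
$$

The one-body energy of the $d$ atoms is at least $(D-4t)N_d$. Together these terms are at least $\frac D2N_d-CMt^2/D$.

*Centers.* Let $c$ annihilate a $b$ atom of given spin on a center. Let $\gamma$ be $-t$ times the sum of the four neighboring annihilation operators, so that $\|\gamma\|=2t$. Completing the square gives

$$
Wc^\dagger c+c^\dagger\gamma+\gamma^\dagger c\ge\tfrac W2c^\dagger c-8t^2/W.
$$

The same bound holds for holes on centers with $V=-W$. Dropping $S_{\mathbf r}^2\ge0$ on the centers, we find that they contribute at least $-WM+\frac W2N_c-16Mt^2/W$.

*Lieb sites.* Split $b_{\mathbf r\sigma}=f_{\mathbf r\sigma}+g_{\mathbf r\sigma}+h^\dagger_{\mathbf r\sigma}$ according to $P_0$, $P_+$ and $P_-$. The kinetic energy is a constant plus the excitation energy $E_x\ge0$ of the $g$ and $h$ modes. Normal ordering gives

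$$
n^b_{\mathbf r\sigma}=f^\dagger_{\mathbf r\sigma}f_{\mathbf r\sigma}+(P_-)_{\mathbf{rr}}+\zeta_{\mathbf r\sigma}.
$$

Every monomial in $\zeta$ ends with $g$ or $h$, or begins with $g^\dagger$ or $h^\dagger$. Substituting into $S^2=n_\uparrow+n_\downarrow-2n_\uparrow n_\downarrow$, we obtain

$$
S_{\mathbf r}^2=\begin{cases}\frac14Q(e_{\mathbf r})+\frac38+Y_{\mathbf r}&\text{on bridges},\\[2pt] \frac12+Y_{\mathbf r}&\text{on nodes},\end{cases}
$$

with

$$
Y_{\mathbf r}=\zeta_\uparrow(1-2n^b_\downarrow)+\zeta_\downarrow\big[1-2f^\dagger_\uparrow f_\uparrow-2(P_-)_{\mathbf{rr}}\big].
$$

The factor multiplying each $\zeta$ is bounded, even, and built from the opposite spin. It therefore commutes with every operator in that $\zeta$. The Cauchy–Schwarz inequality yields

$$
|\langle Y_{\mathbf r}\rangle|\le C\Big(\sum_\sigma\langle g^\dagger_{\mathbf r\sigma}g_{\mathbf r\sigma}+h^\dagger_{\mathbf r\sigma}h_{\mathbf r\sigma}\rangle\Big)^{1/2},\qquad
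\sum_{\mathbf r}|\langle Y_{\mathbf r}\rangle|\le C\sqrt{M\langle N_x\rangle}.
$$

The dispersion is conical, and the momentum grid is offset from the Dirac point by half a spacing. Hence at most $CMs^2$ excitation modes have energy below $st$, for any $s>0$. It follows that

$$
N_x\le CMs^2+E_x/(st).\tag{3}
$$

Choose $s=\sqrt{U/t}$. Then

$$
\frac U2\sum_{\mathbf r}|\langle Y_{\mathbf r}\rangle|\le CMUs+CU\sqrt{\frac{M\langle E_x\rangle}{st}}\le\tfrac12\langle E_x\rangle+CMUs.
$$

Collect the constants $-WM$, the energy of the filled lower band, and the terms $3/8$ and $1/2$ into $E_*$. Every state then satisfies

$$
\langle K\rangle\ge E_*+\frac U8\sum_{\mathbf r}\langle Q(e_{\mathbf r})\rangle+\frac12\langle E_x\rangle+\frac{W_*}2\langle N_c+N_d\rangle-CM\Big(Us+\frac{t^2}{W_*}\Big).\tag{4}
$$

*Trial states.* Let $\Phi_0$ fill the lower Lieb band and the centers with $V<0$, and put $\Phi_n\propto(\eta^\dagger)^n\Phi_0$. This state has $3M+2n$ atoms and is annihilated by every $Q(e_{\mathbf r})$, because $\eta^\dagger$ commutes with $n_\uparrow(e_{\mathbf r})-n_\downarrow(e_{\mathbf r})$. The terms $X_{\mathbf r}$, $Y_{\mathbf r}$ and the hopping onto centers have zero expectation in it. Its energy is therefore exactly $E_*$.

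Apply the Gibbs variational principle with $\Phi_n$, or with a mixture of these states having the required mean particle number. The entropy is at most $4L^2\ln2$, so $\langle K\rangle\le E_*+CMT$.

Equations (3) and (4) now give $\sum_{\mathbf r}\langle Q(e_{\mathbf r})\rangle\le CM\delta$ and the bound on the excitation numbers. The states are invariant under moiré translations, which divide the bridges into four classes of equal size. This gives the bound for each $\mathbf r$. ∎

### B. Rigidity of the flat band

For a matrix $A$ on the flat band, define

$$
\mathcal S(A)=\sum_{ij}A_{ij}\big[b^\dagger_\uparrow(z_i)b_\uparrow(z_j)-b^\dagger_\downarrow(z_j)b_\downarrow(z_i)\big].
$$

These operators satisfy $[\mathcal S(A),\mathcal S(B)]=\mathcal S([A,B])$. For real unit vectors $y,z$, put

$$
m(y,z)=\langle\mathcal S(yz^{\mathsf T})^\dagger\mathcal S(yz^{\mathsf T})\rangle^{1/2},\qquad q(z)=m(z,z)=\langle Q(z)\rangle^{1/2}.
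$$

**Lemma 2.** *In both equilibrium states:*

(a) *$q(u_{\mathbf p})\le C\sqrt\delta$ and $\langle n_\uparrow(u_{\mathbf p})+n_\downarrow(u_{\mathbf p})\rangle=2\varphi+O(\sqrt\delta)$;*

(b) *$q\big((u_{\mathbf p}-u_{\mathbf p'})/\sqrt2\big)\le CR\sqrt\delta$ for $R=|\mathbf p-\mathbf p'|_1\ge4$;*

(c) *$m(e_{\mathbf r},e_{\mathbf r'})\le CL\sqrt\delta$ for all bridges $\mathbf r,\mathbf r'$.*

*Proof.* The map $A\mapsto\langle\mathcal S(A)^\dagger\mathcal S(A)\rangle^{1/2}$ is a seminorm, and $\|\mathcal S(yz^{\mathsf T})\|\le2$. We derive three rules.

First, the identity $[yx^{\mathsf T},xz^{\mathsf T}]=yz^{\mathsf T}-(y\cdot z)xx^{\mathsf T}$ gives

$$
m(y,z)\le2m(y,x)+2m(x,z)+q(x).\tag{5}
$$

Second, suppose $\lambda=y\cdot z\ne0$. Then

$$
[yy^{\mathsf T},zz^{\mathsf T}]=\lambda(yz^{\mathsf T}-zy^{\mathsf T}),\qquad
[yy^{\mathsf T},yz^{\mathsf T}-zy^{\mathsf T}]=yz^{\mathsf T}+zy^{\mathsf T}-2\lambda yy^{\mathsf T}.
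$$

Solving for $yz^{\mathsf T}$ gives

$$
m(y,z)\le C\,[q(y)+q(z)]/|\lambda|.\tag{6}
$$

Third, the unitary $1-2Q(y)$ implements the reflection $\mathcal R_y=1-2yy^{\mathsf T}$ on both spins. Consequently

$$
q(\mathcal R_yz)\le q(z)+2q(y).\tag{7}
$$

The same reflection changes the expectation of any operator $O$ by at most $4\|O\|q(y)$.

Two diagonally adjacent bridges have overlap

$$
|e_{\mathbf r}\cdot e_{\mathbf r'}|=\frac2M\sum_{\mathbf k}\frac{c_x^2c_y^2}{c_x^2+c_y^2}\ge\frac1M\sum_{\mathbf k}c_x^2c_y^2=\frac14.
$$

Lemma 1 and Eqs. (5) and (6) thus give $m(e_{\mathbf r},e_{\mathbf r'})\le C\sqrt\delta$ for bridges at bounded distance. By linearity, $q(z)\le C\sqrt\delta$ for any unit vector that is a combination of nearby $e_{\mathbf r}$ with bounded coefficients.

Since $u_{\mathbf p}=P_0u_{\mathbf p}$, this applies to $u_{\mathbf p}$. It also applies to the normalized differences $u_{\mathbf p}-u_{\mathbf p'}$ and $u_{\mathbf p}-e_{\mathbf r}$ of distinct nearby orbitals, whose overlaps are at most $1/4$ and $1/\sqrt2$ in modulus.

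Reflection in such a difference exchanges the two orbitals, so their mean occupations differ by $O(\sqrt\delta)$. By moiré periodicity, all the $u_{\mathbf p}$ and $e_{\mathbf r}$ have the same mean occupation to this accuracy. Let $N_f$ be the number of flat-band atoms. The occupations of the $2M$ orbitals $e_{\mathbf r}$ sum to $2N_f$, and

$$
|N_f-(N-3M)|\le N_x+N_c+N_d.\tag{8}
$$

Together with Lemma 1, this proves (a).

For (b), take a shortest path of neighboring centers $\mathbf p=\mathbf p_0,\mathbf p_1,\dots,\mathbf p_{R/2}=\mathbf p'$. For $i\ge2$, the orbital $u_{\mathbf p_i}$ is orthogonal to $u_{\mathbf p}$. Reflection in $u_{\mathbf p_i}-u_{\mathbf p_{i+1}}$ therefore maps $u_{\mathbf p}-u_{\mathbf p_i}$ to $u_{\mathbf p}-u_{\mathbf p_{i+1}}$. Start from the local bound at $i=2$ and apply Eq. (7) at each step.

For (c), nearby bridges have already been treated. For distant ones, choose adjacent centers $\mathbf p,\mathbf p'$ and use the chain

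$$
e_{\mathbf r},\quad u_{\mathbf p},\quad (u_{\mathbf p}-u_{\mathbf p'})/\sqrt2,\quad u_{\mathbf p'},\quad e_{\mathbf r'}.
$$

Consecutive overlaps have modulus $1/\sqrt2$, and each vector has $q\le CL\sqrt\delta$. Equation (6) and three applications of Eq. (5) finish the proof. ∎

### C. A Lee–Yang inequality

Zero-free regions for the attractive Hubbard model in a pairing field were established in Ref. [14], and a related stability argument appears in Ref. [8]. We need a version with local projectors inserted, so we give a proof.

**Lemma 3.** *Consider the grand-canonical Gibbs state of a finite Hubbard model with a real symmetric, spin-independent one-body matrix and on-site attractions. Let $u,v$ be real orthonormal orbitals. Let $\pi_{ab}$ be the probability that they contain $a$ and $b$ fermions, respectively. Then*

$$
\tfrac12(\pi_{20}+\pi_{02})+\langle\Delta^\dagger(u)\Delta(v)\rangle\ge\sqrt{\pi_{00}\pi_{22}}.\tag{9}
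$$

*Proof.* Call a polynomial *stable* if it is identically zero or has no zeros when all variables have positive real parts. By Hurwitz's theorem, stability survives limits and setting a variable to zero. The Lieb–Sokal lemma [15] states that $P(\partial)F$ is stable whenever $P$ and $F$ are.

Write $c_{i\sigma}$ for the fermions, and consider the states

$$
|Z\rangle=\exp\Big(\sum_{ij}Z_{ij}c^\dagger_{i\uparrow}c^\dagger_{j\downarrow}\Big)|0\rangle,\qquad Z+Z^\dagger>0.
$$

The overlap of two such states is

$$
\langle Z'|Z\rangle=\det(1+Z'^\dagger Z)=\det(Z^{-1}+Z'^\dagger)\det Z\ne0.
$$

For a real unit vector $y$, the following operators map each such state to a nonzero multiple of another:

- Free evolution with a real symmetric matrix $h$ sends $Z$ to $e^{-h}Ze^{-h}$.
- For ${\rm Re}\,z>0$, the operator $1+z\Delta^\dagger(y)$ sends $Z$ to $Z+zyy^{\mathsf T}$.
- For ${\rm Re}\,w>0$, the operator $1+w\Delta(y)$ sends $Z$ to $(Z^{-1}+wyy^{\mathsf T})^{-1}$.

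The third rule follows from the second and the overlap formula. Its prefactor is $\det Z\,\det(Z^{-1}+wyy^{\mathsf T})\ne0$.

After doubling the orbitals, the trace of an even operator is its expectation in the maximally entangled state $|Z_I\rangle$, where $Z_I=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. This is the limit of the admissible states $|Z_I+\epsilon\mathbb 1\rangle$. Hence the trace of any product of the three kinds of operators is stable in all its variables.

An attractive Trotter factor on site $i$ has the form

$$
1+\kappa\Delta_i^\dagger\Delta_i=(1+\kappa\,\partial_z\partial_w)\,(1+z\Delta_i^\dagger)(1+w\Delta_i)\big|_{z=w=0},\qquad\kappa\ge0.
$$

The polynomial $1+\kappa\xi_1\xi_2$ is stable. The Lieb–Sokal lemma and the Trotter formula therefore allow the interacting Gibbs operator as a factor in the trace.

The projector $\Pi_y$ onto the empty orbital $y$ is a limit of free evolutions, so it is also allowed. Put

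$$
O_y=[1+z\Delta^\dagger(y)]\,\Pi_y\,[1+w\Delta(y)].
$$

Then $\langle O_uO_v\rangle$ is stable in $z$ and $w$. The Gibbs state is real and conserves particle number, so

$$
\langle O_uO_v\rangle=\pi_{00}+zw\big[\pi_{20}+\pi_{02}+2\langle\Delta^\dagger(u)\Delta(v)\rangle\big]+(zw)^2\pi_{22}.
$$

Here $\pi_{00},\pi_{22}>0$, and $zw$ ranges over $\mathbb C\setminus(-\infty,0]$. Both roots in $zw$ must therefore be negative. The middle coefficient is positive and the discriminant is nonnegative, which is Eq. (9). ∎

## IV. Results

### A. Superconducting coherence in the SU(4)-symmetric system

Our main result covers the symmetric point, where Ref. [4] found no pairing at weak coupling. It also covers purely intralayer attraction and purely interlayer attraction between opposite spins.

**Theorem 1.** *Suppose that $U_1=U_2$, or that $U_3=0$ and $U_1U_2=0$. In the grand-canonical state, for every $L$ and all centers at distance $R\ge4$,*

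$$
\boxed{\;\Gamma_{\mathbf{pp}'}\ \ge\ \frac{\sqrt{1+12\varphi(1-\varphi)}-1}{6}-C\big(\sqrt\delta+R^2\delta\big).\;}\tag{10}
$$

*At quarter filling the first term equals $1/6$.*

*Proof.* Lemma 3 applies in each case. For $U_1=U_2$, Eq. (1) restricted to $N_d=0$ is exactly an attractive Hubbard interaction for the $b$ atoms. For $U_2=U_3=0$, the model is a Hubbard model on the sites $(\mathbf r,m)$. Exchanging the layers of the down spins interchanges $U_1$ and $U_2$ and preserves $H_{\rm kin}$ and $\Gamma$. This covers $U_1=U_3=0$.

Take $u=u_{\mathbf p}$ and $v=u_{\mathbf p'}$, and put $\bar\pi=(\pi_{20}+\pi_{02})/2$. The two-orbital state $(|2,0\rangle-|0,2\rangle)/\sqrt2$ has probability $\bar\pi-\Gamma_{\mathbf{pp}'}$. It is odd under the exchange of $u$ and $v$, so it lies in the range of $Q((u-v)/\sqrt2)$. Lemma 2(b) gives

$$
0\le\bar\pi-\Gamma_{\mathbf{pp}'}\le CR^2\delta.\tag{11}
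$$

By Lemma 2(a), each orbital is singly occupied with probability $O(\delta)$ and has mean occupation $2\varphi+O(\sqrt\delta)$. Therefore

$$
\pi_{22}=\varphi-\bar\pi+O(\sqrt\delta),\qquad\pi_{00}=1-\varphi-\bar\pi+O(\sqrt\delta).
$$

Equations (9) and (11) imply $4\bar\pi^2\ge\pi_{00}\pi_{22}$. Inserting the two expressions gives

$$
3\bar\pi^2+\bar\pi\ge\varphi(1-\varphi)-C\sqrt\delta.
$$

Solving this inequality for $\bar\pi\ge0$ and using Eq. (11) proves the theorem. ∎

The bound is uniform in $L$ and survives $T\to0$, so it holds in every thermodynamic limit of these states. At quarter filling, the pair correlations stay above $1/12$ out to a distance of order $\delta^{-1/2}$.

Thus arbitrarily weak attraction produces long-distance pair coherence once the modulation is strong and the temperature is low enough. The temperature enters only through $T/U$. This is a rigorous counterpart of the linear flat-band temperature scale.

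The constant $1/6$ cannot be improved. At fixed $L$, $T>0$ and $\varphi=1/2$, the limit $\Omega_0\to\infty$ restores the pseudospin symmetry. The three states $|0,0\rangle$, $|2,2\rangle$ and $(|2,0\rangle+|0,2\rangle)/\sqrt2$ then have equal weight. Their total weight is at most one, so $\Gamma_{\mathbf{pp}'}\le1/6$.

**The twist is necessary.** Set $\alpha=0$ and $U_1=U_2$, and keep $N_d=0$ and quarter filling. Comparison with the Fermi sea bounds the kinetic excitation energy by $CM(U+T)$. As $L\to\infty$, the fraction of momenta within energy $st$ of the Fermi surface tends to a limit that vanishes with $s$. As in Eq. (3), the density of excitations therefore vanishes when $L\to\infty$ and then $(U+T)/t\to0$.

Translation invariance and normal ordering then show that local expectations approach their Fermi-sea values. In particular,

$$
\Gamma_{\mathbf{pp}'}\longrightarrow\langle b^\dagger_\uparrow(u_{\mathbf p})b_\uparrow(u_{\mathbf p'})\rangle_{\rm Fermi\ sea}^2.
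$$

The right-hand side tends to zero as $R\to\infty$, by the Riemann–Lebesgue lemma. In the modulated system, the same correlation is at least $1/6$ at every fixed $R\ge4$ in the limit $\delta\to0$.

### B. Breaking the SU(4) symmetry

For general interactions, Lemma 3 is not available. At fixed particle number it is not needed, provided the sample is smaller than the coherence range found above.

**Theorem 2.** *For every ratio $U_1/U_2$, the canonical state satisfies*

$$
\langle\eta^\dagger\eta\rangle\ge n(M-n+1)-CM^2L^2\delta.\tag{12}
$$

*Proof.* The anticommutation relations give the identity

$$
2\eta^\dagger\eta=N_f\Big(M+1-\frac{N_f}2\Big)-\frac12\mathcal S(P_0)^2-\sum_{ij}\mathcal S(z_iz_j^{\mathsf T})^\dagger\mathcal S(z_iz_j^{\mathsf T}).
$$

Since $\sum_{\mathbf r}e_{\mathbf r}e_{\mathbf r}^{\mathsf T}=2P_0$, the last sum has expectation $\frac14\sum_{\mathbf r,\mathbf r'}m(e_{\mathbf r},e_{\mathbf r'})^2$. By Lemma 2(c), this is at most $CM^2L^2\delta$. Similarly,

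$$
\langle\mathcal S(P_0)^2\rangle^{1/2}\le\tfrac12\sum_{\mathbf r}q(e_{\mathbf r})\le CM\sqrt\delta.
$$

The function $x(M+1-x/2)$ has Lipschitz constant $M+1$ on $[0,2M]$. By Eq. (8) and Lemma 1, the first term of the identity therefore has expectation at least $2n(M+1-n)-CM^2\delta$. ∎

The value $n(M-n+1)$ is Yang's upper bound for $n$ pairs in $M$ orbitals [16]. For fixed $0<\varphi<1$, the flat-band pairs thus condense completely along any sequence with $L^2\delta\to0$, including sequences with $L\to\infty$. The estimate depends on $U_1$ and $U_2$ only through their sum. In this regime, tuning through $U_1=U_2$ produces no normal valley and no re-entrance.

Known theorems give the same conclusion about the valley for every $U>0$, though without a quantitative condition on $\Omega_0$. Fix $L$ and let $\Omega_0\to\infty$ at $T=0$. The centers freeze and the $d$ states empty. By Eq. (1), what remains is the Lieb-lattice Hubbard model with attraction $U$.

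That model has a unique ground state with pseudospin $M/2$ [5], and its on-site pair correlations are nonnegative [6]. Their sum over all pairs of sites is therefore at least $n(M-n+1)$, whatever the ratio $U_1/U_2$.

### C. The mean-field threshold

The constants in Theorems 1 and 2 have not been optimized. For a numerical comparison with Ref. [4], we return to the pairing decoupling used there.

Write $H_{\rm int}=-\sum_{\mathbf r,j}U_{(j)}A_j^\dagger A_j$, where $A_j$ runs over the six products of two different annihilation operators on a site. Absorb the uniform Hartree shift into the chemical potential. The self-consistent solutions are the stationary points of

$$
\mathcal F=-T\ln{\rm Tr}\exp\Big\{-\frac1T\Big[H_{\rm kin}-\mu_0N-\sum_{\mathbf r,j}\big(\Delta_jA_j^\dagger+{\rm h.c.}\big)\Big]\Big\}+\sum_{\mathbf r,j}\frac{|\Delta_j|^2}{U_{(j)}}.
$$

Channels with zero coupling are omitted. The choice $\mu_0$ half fills the $b$ band. For $D>4t$, this is quarter filling up to thermally activated $d$ atoms.

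**Theorem 3.** *For any $U_1,U_2,U_3\ge0$ and $T>0$, the normal state is unstable whenever*

$$
\frac{U_1+U_2}{2}>\frac{16t^2}{W}\Big(1+\frac{4t^2}{W^2}\Big)\coth\frac{2t^2}{WT}.\tag{13}
$$

*Proof.* On the bridges, give the channel $a_{m'\downarrow}a_{m\uparrow}$ the real field $U_1x/2$ if $m=m'$, and $-U_2x/2$ otherwise. Set all other fields to zero. The cost is $Ux^2$ per bridge. The resulting pairing fields are $Ux$ for the $b$ atoms and $Jx$ for the $d$ atoms.

The two dressed sectors decouple, and the $d$ field can only lower $\mathcal F$. Hence

$$
\mathcal F(x)-\mathcal F(0)\le2MUx^2(1-U\chi)+O(x^4),\qquad
\chi=\frac T{2M}\sum_\omega\|G(i\omega)\|_{\rm HS}^2.
$$

Here $\omega$ runs over the fermionic Matsubara frequencies, and $G$ is the free $b$ propagator restricted to the bridges.

Let $B_n$ and $B_c$ be the hopping matrices from bridges to nodes and to centers. The Schur complement formula and $V^2=W^2$ on the centers give

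$$
G^{-1}=i\omega-\frac{B_n^\dagger B_n}{i\omega}+\frac{B_c^\dagger(i\omega+V)B_c}{\omega^2+W^2}.
$$

We have $B_nP_0=0$ and $\|B_c\|^2\le8t^2$. Moreover,

$$
\frac{\|B_cP_0\|_{\rm HS}^2}{M}=\frac{4t^2}M\sum_{\mathbf k}\frac{(c_x^2-c_y^2)^2}{c_x^2+c_y^2}\le\frac{4t^2}M\sum_{\mathbf k}|c_x^2-c_y^2|\le2t^2,
$$

because the mean of $(c_x^2-c_y^2)^2$ is $1/4$.

Put $\varepsilon=4t^2/W$. In the square of $G^{-1}P_0$, the cross term between $i\omega$ and $V$ is purely imaginary and drops out. Thus

$$
\frac{\|G^{-1}P_0\|_{\rm HS}^2}{M}\le\omega^2\Big(1+\frac{4t^2}{W^2}\Big)+\varepsilon^2.
$$

The Cauchy–Schwarz inequality gives $M={\rm Tr}(G\,G^{-1}P_0)\le\|G\|_{\rm HS}\|G^{-1}P_0\|_{\rm HS}$. Summing over frequencies, we obtain

$$
\chi\ge\frac{T}{2(1+4t^2/W^2)}\sum_\omega\frac1{\omega^2+\varepsilon^2}=\frac{\tanh(\varepsilon/2T)}{4\varepsilon\,(1+4t^2/W^2)}.
$$

Condition (13) therefore implies $U\chi>1$. ∎

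The proof also works with periodic boundary conditions, taking any one bridge mode at the Dirac point as the flat-band vector.

For $\Omega_0=100t$, $\alpha=0.6$ and $T=0.02t$, the right-hand side of Eq. (13) is below $0.29t$. Reference [4] reports a threshold near $6.2t$ at these parameters, more than twenty times larger. For $W\to\infty$, the criterion reduces to $T<U/8$.

Equation (13) also excludes the reported weak-coupling valley within mean-field theory itself, wherever $U$ exceeds this small threshold. We have not examined the numerical implementation of Ref. [4] and cannot identify the cause of the difference. We note only that the unstable direction used above requires a definite relative sign between the intralayer and interlayer fields.

## V. Conclusions

We have analyzed the synthetic twisted bilayer without a mean-field approximation, at finite modulation and positive temperature. The main findings are the following.

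*(i) With SU(4)-symmetric attraction, the exact equilibrium state is pair coherent over a distance of order $\delta^{-1/2}$, uniformly in the volume. The amplitude $1/6$ at quarter filling is optimal, the temperature scale is linear in $U$, and the effect disappears without the twist.*

*(ii) In samples smaller than this distance, the flat-band pairs condense completely for every ratio of intralayer to interlayer attraction. There is no re-entrant normal phase in this regime.*

*(iii) At low temperature the mean-field threshold is at most of order $t^2/(\alpha\Omega_0)$, far below the value previously reported.*

Our bounds do not establish order at infinite distance for fixed parameters. At positive temperature such order is forbidden in two dimensions [17], and the remaining question is the existence of a Berezinskii–Kosterlitz–Thouless phase. At zero temperature, order at infinite distance for finite $\Omega_0$ is left open here. Multiscale methods such as those of Ref. [8] may provide a route to it, with Theorem 1 as the starting scale.
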